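# Constant Regret Pricing for Loss Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pricing a loss network is a classical problem in the management of reusable capacity. A provider rents bundles of $d$ resources to $J$ classes of customers, and demand and capacity both grow in proportion to a scale $c$. The optimal prices solve a dynamic program with one dimension per class. The best additive guarantee known for a tractable alternative is of order $c^{1/3}$, up to logarithmic factors. We prove two results for nondegenerate networks with exponential holding times and local traffic on each resource. First, a policy computed from a $d$-dimensional problem has $O(1)$ regret against the optimal policy. Apart from a rarely used safeguard, its prices depend only on the free capacities. Second, the optimal revenue is $\Theta(c^{1/3})$ below the fluid bound, so the first result cannot be proved with that benchmark.

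## 1 Introduction

We study dynamic pricing in the loss network model of Paschalidis and Tsitsiklis (2000) and Paschalidis and Liu (2002). There are $d$ resources with capacities $c\bar x$, where $\bar x\in\mathbb N^d$ is fixed and $c$ is a large integer. A customer of class $j\in\{1,\dots,J\}$ holds a nonzero bundle $a_j\in\mathbb Z_+^d$ for an exponential time with rate $\mu_j$. Let $A=(a_1,\dots,a_J)$. If $n\in\mathbb Z_+^J$ counts the customers in service, the free capacity is $X=c\bar x-An$.

Posting a price for class $j$ amounts to choosing an admission rate $cz_j$, which earns revenue at rate $cr_j(z_j)$. With free capacity $x$, the allowed choices are
$$Z(x)=\Big\{z\in\textstyle\prod_j[0,\bar z_j]:\ z_j=0\text{ unless }x\ge a_j\Big\}.$$
Writing $\mathbf 1_j$ for the unit vectors of $\mathbb Z^J$, the system has generator
$$\mathcal Lf(n)=\sum_j cz_j\,[f(n+\mathbf 1_j)-f(n)]+\sum_j\mu_jn_j\,[f(n-\mathbf 1_j)-f(n)].$$
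Let $V^\pi$ be the long-run average revenue of a non-anticipating policy $\pi$, and let $V^*=\sup_\pi V^\pi$. The *regret* of $\pi$ is $V^*-V^\pi$.

### 1.1 Existing Results on the Fluid Model and Tractable Policies

Dynamic programming finds $V^*$, but it requires order $c^J$ states. Every combination of route and service type is a class, so $J$ can be large even for a single resource. Approximate policies are therefore usually based on the fluid model
$$V^{\rm F}=c\,\max\Big\{\sum_jr_j(z_j):\ \sum_ja_jz_j/\mu_j\le\bar x,\ \ 0\le z\le\bar z\Big\}.\tag{1}$$

**Theorem 1** (Paschalidis and Tsitsiklis 2000; Paschalidis and Liu 2002). *We have $V^*\le V^{\rm F}$, and suitable static prices have regret $o(c)$.*

Static policies lose $O(\sqrt c)$ against $V^{\rm F}$ (Levi and Radovanović 2010). Dynamic prices do better. The next result was proved for one class and one resource, with general holding times, and was extended by its authors to several of each.

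**Theorem 2** (Balseiro, Ma and Zhang 2023). *If revenue is smooth near the fluid solution, a two-price policy earns at least $V^{\rm F}-\tilde O(c^{1/3})$.*

To our knowledge, this is the best regret bound for a policy that avoids the $J$-dimensional dynamic program. It leaves open whether such a policy can have bounded regret.

### 1.2 Our Results: Constant Regret and a Cube-Root Gap

Theorem 3 answers this question. We define a control problem for the free capacities alone, whose dimension does not depend on $J$, and show that the resulting policy has $O(1)$ regret. For a single resource the problem is one-dimensional, however many classes there are. Theorem 4 shows that $V^{\rm F}-V^*=\Theta(c^{1/3})$, so no comparison with the fluid model can give a better exponent than Theorem 2.

The approach comes from Wang and Wang (2020), who studied finite-horizon pricing of non-reusable inventory. They compare a heuristic directly with the optimal policy, cancel the first-order terms, and absorb the remainder by completing a square.

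Here the first-order term comes from the departure rates. They fluctuate by order $\sqrt c$ and multiply price corrections of order $c^{-1/3}$, so a direct estimate gives an error of $c^{1/6}$. After this term is cancelled, the remainder involves second differences of a multidimensional value function. That function has no closed form and is not known to be convex. Our main new step, Lemma 3, controls these differences under an arbitrary policy.

## 2 Related Work

Kelly (1991) surveys loss networks. Hunt and Kurtz (1994) showed that free capacity moves on a faster time scale than the class counts and behaves like a random walk. Our reduced problem is a controlled version of their walk. Hunt and Laws (1997) proved first-order optimality of trunk reservation for one resource.

With finitely many fixed rewards, Xie, Gurvich and Küçükyavuz (2025) obtain a $\Theta(\log c)$ gap to the fluid bound in overloaded networks. Bray (2026) shows, for two classes on one resource, that this gap is due to uncertainty about the future. With continuous prices, a cube-root loss also arises in queues (Kim and Randhawa 2018; Qu and Varma 2026). Besbes, Elmachtoub and Sun (2022) and Elmachtoub and Shi (2023) give multiplicative guarantees for static prices at every capacity. Those guarantees do not yield bounded additive regret.

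Several of our tools are borrowed. Ata and Gurvich (2012) and Braverman, Gurvich and Huang (2020) bound optimality gaps by comparing generators. The Lipschitz estimate in Lemma 1 is a lattice version of the concave-modulus argument of Ishii and Lions (1990). Lemma 3 differences the optimality equation, in the spirit of Bernstein's method and the adjoint method of Evans (2010).

## 3 Main Results

We make three assumptions.

- **A1 (Concavity and smoothness).** Each $r_j$ is concave and Lipschitz, with $r_j(0)=0$. Near the fluid solution $y_j$ it is $C^3$, and $\kappa_j:=-r_j''(y_j)>0$.
- **A2 (Nondegeneracy).** The solution $y$ of (1) satisfies $0<y_j<\bar z_j$. Every resource constraint binds, with multiplier $p_i>0$. Thus $r_j'(y_j)=a_j\cdot p/\mu_j$.
- **A3 (Local traffic).** For $i\le d$, class $i$ uses one unit of resource $i$ and nothing else, so $a_i=e_i$.

Section 5 relaxes A2. Write $u=z-y$ and
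$$\beta_j(u_j)=r_j(y_j)+r_j'(y_j)u_j-r_j(y_j+u_j),\qquad g(x,z)=c\sum_j\beta_j(u_j)+p\cdot x .$$
By A1, $\beta_j(u_j)$ lies between two positive multiples of $u_j^2$. In steady state $\mathbb E[cz_j]=\mu_j\mathbb E[n_j]$, so A2 gives
$$V^{\rm F}-V^\pi=\mathbb E[g(X,z)].\tag{2}$$

### 3.1 Constant Regret of the Free-Capacity Policy

Freezing the departure rates at their fluid values gives a controlled walk on $\mathbb Z_+^d$ with generator
$$\mathcal Gf(x)=c\sum_j\big\{y_j[f(x+a_j)-f(x)]+z_j[f(x-a_j)-f(x)]\big\}.$$
Put $\Lambda=c^{0.35}$. Call a number $L$ and a function $H:\mathbb Z_+^d\to[0,\Lambda]$ *feasible* if
$$g(x,z)+\mathcal GH(x)\ge L\qquad\text{for all }x\in\mathbb Z_+^d,\ z\in Z(x).\tag{3}$$
These are the Bellman inequalities of the walk when it may also be relocated for a fee $\Lambda$.

From now on, $L$ is the largest feasible number and $H$ is the pointwise largest function feasible with it. Lemma 1 shows that they exist and that $H=\Lambda$ outside a set of $O(c^{0.58d})$ states. They can therefore be found by convex programming with that many variables. For $x\ge a_j$, set
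$$z_j^*(x)=\arg\max_{0\le z_j\le\bar z_j}\Big\{r_j(z_j)-z_j\Big[\frac{a_j\cdot p}{\mu_j}+H(x-a_j)-H(x)\Big]\Big\},$$
with ties broken arbitrarily. Otherwise set $z_j^*(x)=0$.

Let $Y_j=\mu_jn_j-cy_j$ be the excess departure rate, and let $n_j^\circ=\lfloor cy_j/\mu_j\rfloor$. The **free-capacity policy** $\pi^f$ has two modes.

- *Normal mode.* Use $z^*(X)$ while the state stays in $\mathcal S=\{n:\ |Y|\le c^{0.6},\ H(X)<\Lambda\}$. On leaving $\mathcal S$, switch to recovery.
- *Recovery mode.* Use $z_j=\bar z_j$ if $n_j<n_j^\circ$ and $X\ge a_j$, and $z_j=0$ otherwise. Return to normal mode once $|Y|\le c^{1/3}$.

The policy starts in recovery mode.

**Theorem 3.** *Under A1–A3,*
$$V^*-V^{\pi^f}=O(1)\qquad\text{and}\qquad V^*=V^{\rm F}-L+O(1).$$
*The policy spends a fraction $O(c^{-9})$ of the time in recovery mode.*

### 3.2 Cube-Root Gap of the Fluid Model Benchmark

**Theorem 4.** *Under A1–A3, $V^{\rm F}-V^*=\Theta(c^{1/3})$.*

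The two theorems together show that the free-capacity problem captures the whole cube-root loss, up to a bounded error.

## 4 Proofs

Throughout, $c$ is sufficiently large and $m=c^{1/3}$. The letters $C$ and $\alpha$ denote large and small positive constants that may change from line to line. They depend on the network data but not on $c$. We write $\lesssim$ for $\le C\times$.

| Notation | Definition | Meaning |
|---|---|---|
| $B(x,z)$ | $g+\mathcal GH-L\ge0$ | slack in (3) |
| $v_s(x)$ | $H(x)-H(x+s)$ | marginal value of bundle $s$ |
| $\theta_j(x)$ | $H(x-a_j)-H(x)$ | price correction for class $j$ |
| $\Gamma(f)$ | $\mathcal L(f^2)-2f\mathcal Lf$ | rate of squared jumps |

For a function $f$ of the free capacity,
$$\mathcal Lf=\mathcal Gf+\sum_jY_j[f(X+a_j)-f(X)].\tag{4}$$
In particular,
$$g+\mathcal LH=L+B-\sum_jY_jv_{a_j}(X).\tag{5}$$
By A2 we also have $X=-\sum_ja_jY_j/\mu_j$, so $|X|\lesssim|Y|\lesssim c$.

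### 4.1 Properties of the Free-Capacity Problem

**Lemma 1.** *The pair $(L,H)$ exists and has the following properties.*

(a) $0\le L\le Cm$.

(b) $H(x)=\Lambda$ whenever $p\cdot x\ge c^{0.58}$.

(c) $B(x,z^*(x))=0$ whenever $H(x)<\Lambda$.

(d) $|H(x+e_i)-H(x)|\le C$ for all $x$ and $i$.

(e) $H(x)\le C(m+|x|)$.

*Proof.* (a) The pair $(0,0)$ is feasible. For the upper bound, take the probability distribution $\nu(x)\propto\prod_i(x_i+1)^2e^{-x_i/m}$. Use the rates $z_j(x)=y_j\nu(x-a_j)/\nu(x)$ for $x\ge a_j$, and zero otherwise. They lie in $Z(x)$, satisfy detailed balance, and obey $|u|\lesssim m^{-1}+\sum_i(x_i+1)^{-1}$. Under $\nu$ we have $\mathbb E(x_i+1)^{-2}\lesssim m^{-2}$ and $\mathbb Ex_i\lesssim m$. Averaging (3) shows that every feasible number is at most $C(c/m^2+m)\lesssim m$.

The maximum $L$ is attained by compactness under pointwise convergence. The value $\mathcal Gf(x)$ is nondecreasing in the values of $f$ away from $x$. Hence the supremum of all functions feasible with $L$ is feasible, and this defines $H$.

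(b) Let $R=c^{0.58}$ and $H_0(x)=\Lambda S(p\cdot x/R)$, where $S$ is smooth and nondecreasing, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. Wherever $H_0(x)>0$, Taylor's formula gives
$$g+\mathcal GH_0\ge\frac R2+c\Big(\alpha|u|^2-\frac{C|u|\Lambda}R-\frac{C\Lambda}{R^2}\Big)\ge\frac R2-\frac{Cc\Lambda^2}{R^2}\ge L .$$
Thus $\max(H,H_0)$ is feasible, and $H\ge H_0$.

(c) The action $z^*(x)$ minimizes $B(x,\cdot)$. If the minimum were positive and $H(x)<\Lambda$, we could raise $H(x)$ slightly and remain feasible.

(d) Let $h(t)=t+\sqrt t$. For a large constant $K$, define
$$\rho(\xi)=\sum_i\big[h(\xi_i^+)+Kh(\xi_i^-)\big],\qquad \tilde H(x)=\max_{x'\in\mathbb Z^d_+}\{H(x')-\rho(x'-x)\}.$$
Then $H\le\tilde H\le\Lambda$. We show that $\tilde H$ is feasible. This forces $\tilde H=H$, which proves (d).

Fix $x$ and $z\in Z(x)$, and let $x'=x+\xi$ attain the maximum, so that $|\xi|_1\le\Lambda$. If $\xi=0$, then (3) for $\tilde H$ follows from (3) for $H$. Otherwise choose $i$ with $\xi_i\ne0$. Let $I=\{j:z_j>0,\ x'\not\ge a_j\}$, and obtain $z'\in Z(x')$ from $z$ by setting the coordinates in $I$ to zero. We compare the jumps from $x$ with those from $x'$.

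- For departures of classes $j\ne i$, and for admissions of classes $j\notin I$, moving both points gives
$$\tilde H(x\pm a_j)-\tilde H(x)\ge H(x'\pm a_j)-H(x').$$
- For departures of class $i$, keeping $x'$ fixed gives $\tilde H(x+e_i)-\tilde H(x)\ge\rho(\xi)-\rho(\xi-e_i)$. Maximality gives $H(x'+e_i)-H(x')\le\rho(\xi+e_i)-\rho(\xi)$. By strict concavity of $h$, the first increment exceeds the second by at least $\alpha\Lambda^{-3/2}$.
- For $j\in I$, some coordinate $k$ has $\xi_k\le-1$ and $a_{kj}\ge1$. Keeping $x'$ fixed gives
$$\tilde H(x-a_j)-\tilde H(x)\ge\rho(\xi)-\rho(\xi+a_j)\ge K-2|a_j|_1 .$$
For large $K$ this exceeds the Lipschitz constant of $\beta_j$, so it covers the cost of changing $z_j$ to zero.

Summing these comparisons, the left side of (3) for $\tilde H$ at $(x,z)$ is at least
$$L+B(x',z')-p\cdot\xi+\alpha c\Lambda^{-3/2}.$$
This is at least $L$, because $c\Lambda^{-3/2}=c^{0.475}\gg\Lambda$.

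(e) We first show that $\min H=0$. Suppose that $\min H=h_0>0$. By (b), there is an integer $R'$ such that $B(x,\cdot)\ge1$ for $|x|_1\ge R'$. Let $F(x)=\exp(k\min\{|x|_1,R'+1\})$. For large $k$, we have $\mathcal GF\ge1$ on $\{|x|_1<R'\}$ for every action. Then $(L+\varepsilon,\ H-h_0+\varepsilon F)$ is feasible for small $\varepsilon>0$, a contradiction.

At a point $x_0$ with $H(x_0)=0$ we have $\mathcal GH\ge0$. Part (c) then gives $p\cdot x_0\le L$. Now apply (a) and (d). $\square$

### 4.2 First and Second Differences

Let $\mathcal E=\{s\in\mathbb Z_+^d:s\le a_j\text{ for some }j\}$. By Lemma 1(d), $|v_s|\le K_0$ for all $s\in\mathcal E$, where $K_0$ is a constant. Define $\Delta(x,z)$ as the largest of the following numbers, over $s\in\mathcal E$:

- $|v_s(x+a_j)-v_s(x)|$, for all $j$;
- $|v_s(x-a_j)-v_s(x)|$, for those $j$ with $z_j\ge y_j/2$.

Put
$$\eta=|u|^2+B/c+\Delta .$$
For $x\ge a_j$, let $B_j=c[\beta_j(u_j)+\theta_ju_j-\min_{u'}(\beta_j(u')+\theta_ju')]$, and otherwise let $B_j=0$. Then $B_j\ge0$ and $\sum_jB_j=B(x,z)-B(x,z^*(x))\le B$.

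Fix $\varepsilon_1\in(0,\min_jy_j/2)$ so small that every $\beta_j$ is defined and $C^3$ on $[-\varepsilon_1,\varepsilon_1]$, with $\beta_j''\ge2\kappa_j/3$ there.

**Lemma 2.** *Let $q=(v_{e_i}(x))_{i\le d}$. For all $x$, $z\in Z(x)$, $s\in\mathcal E$ and $j$,*
$$v_s(x)=s\cdot q+O(\Delta),\tag{6}$$
$$|\kappa_ju_j+v_{a_j}(x)|\le\sqrt{3\kappa_jB_j/c}+C\eta.\tag{7}$$
*Consequently, $|v_s(x)|\lesssim\sqrt\eta$.*

*Proof.* We have $v_{s+e_i}(x)=q_i+v_s(x+e_i)$, and $e_i=a_i$ by A3. Induction on $|s|_1$ gives (6).

The left side of (7) is bounded, so we may assume that $\eta$ is below a small constant. Then $|u_j|\le\varepsilon_1/2$ and $z_j\ge y_j/2$. Hence $x\ge a_j$ and $|\theta_j-v_{a_j}(x)|\le\Delta$.

The minimizer $u^*$ in the definition of $B_j$ lies in $(-\varepsilon_1,\varepsilon_1)$, since otherwise convexity would give $B_j/c\ge\kappa_j\varepsilon_1^2/12$. Therefore
$$\theta_j=-\beta_j'(u^*)=-\kappa_ju^*+O(|u^*|^2),\qquad B_j/c\ge\tfrac{\kappa_j}3(u_j-u^*)^2 .$$
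The second relation implies $|u^*|^2\lesssim\eta$, and (7) follows. The last claim follows from (6), (7) and $|v_s|\le K_0$. $\square$

The next lemma says that the error $|Y|\eta$ is small on average, whichever actions are used.

**Lemma 3.** *For every $\varepsilon>0$ there are a constant $\alpha_\varepsilon>0$ and a function $\Psi$ of $x$, with $|\Psi|\le\varepsilon$, such that the following holds for large $c$. At every state with $|Y|\le c^{0.8}$, and for every allowed action,*
$$|Y|\eta+\mathcal L\Psi+\alpha_\varepsilon\big(\Gamma(\Psi)+c\Delta^2\big)\le\varepsilon\Big(1+B+\frac{|Y|^2}c\Big)+C|Y||u|^2 .\tag{8}$$

*Proof.* An action allowed at $x$ is also allowed at $x+s$. Subtracting the definitions of $B$ at these two states gives
$$\mathcal Gv_s(x)=B(x,z)-B(x+s,z)+p\cdot s\le B(x,z)+p\cdot s.\tag{9}$$

Fix $\delta\in(0,1)$. Until $\delta$ is chosen below, no constant depends on it. Define $\varphi$ on $[-K_0,K_0]$ by $\varphi(0)=0$ and
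$$\varphi'(t)=K_0+2-t-\arctan(t/\delta).$$
Then $0\le\varphi'\le C$ and $-\varphi''(t)=1+\delta/(\delta^2+t^2)$. Let $\Phi=\sum_{s\in\mathcal E}\varphi(v_s)$. Write $D(t',t)=\varphi(t)+\varphi'(t)(t'-t)-\varphi(t')$, and set
$$Q=\sum_{s,j}\big\{y_jD(v_s(x+a_j),v_s(x))+z_jD(v_s(x-a_j),v_s(x))\big\}.$$
Since $D(t',t)\ge(t'-t)^2/2$, we have $\Gamma(\Phi)+c\Delta^2\lesssim cQ$. By (4) and (9),
$$\mathcal L\Phi\le C_0(1+B)-cQ+C_0|Y|\eta.\tag{10}$$

We next bound $\Delta$ in three cases.

- If $\eta\le\delta^2$, Lemma 2 shows that both values in the difference attaining $\Delta$ are $O(\delta)$. In that range $-\varphi''\ge\alpha/\delta$, so $\Delta\lesssim\sqrt{\delta Q}$.
- If $\eta>\delta^2$ and $\Delta\le\delta^2/2$, then $\Delta\le|u|^2+B/c$.
- If $\Delta>\delta^2/2$, then $\Delta\le2\Delta^2/\delta^2\lesssim Q/\delta^2$.

Thus $\eta\lesssim\sqrt{\delta Q}+Q/\delta^2+|u|^2+B/c$. Now use $2|Y|\sqrt Q\le|Y|^2/c+cQ$ and $|Y|\le c^{0.8}$. For large $c$, after enlarging $C_0$,
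$$|Y|\eta\le C_0\sqrt\delta\,\big(cQ+B+|Y|^2/c\big)+C_0|Y||u|^2.\tag{11}$$

Let $k=3C_0\sqrt\delta$, with $\delta$ small enough that $kC_0\le1$, and put $\Psi=k\Phi$. Combining (10) and (11),
$$|Y|\eta+\mathcal L\Psi\le-\tfrac k3\,cQ+C\sqrt\delta\,\big(1+B+|Y|^2/c\big)+2C_0|Y||u|^2 .$$
Taking $\delta$ sufficiently small proves the lemma. $\square$

### 4.3 Proof of Theorem 3

By (2), the theorem follows from Propositions 1 and 2.

**Proposition 1.** $V^{\rm F}-V^*\ge L-O(1)$.

*Proof.* The state space is finite, the action sets are compact, and the empty state is reachable under every policy. Hence an optimal stationary policy exists (Puterman 1994, Section 8.4). Let $\mathbb E$ denote its stationary expectation, so that $\mathbb E[\mathcal Lf]=0$ for every $f$. We may assume $\mathbb Eg\le L$, and then $\mathbb E|u|^2\lesssim c^{-2/3}$.

*Step 1: cancelling the first-order term.* Let $\psi_j(t)$ be $\kappa_j$ times the projection of $t$ onto $[-\varepsilon_1/6,\varepsilon_1/6]$. Define
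$$T=-\sum_j\psi_j(Y_j/c)\,(cu_j-Y_j).$$
Applying $\mathcal L$ to $\sum_j(c/\mu_j)\int_0^{Y_j/c}\psi_j$ gives $-T+O(1)$. Therefore $\mathbb ET=O(1)$.

We will use the inequality
$$\sqrt{3ab}\le\tfrac78(a+b),\qquad a,b\ge0.\tag{12}$$
If $|u_j|\le\varepsilon_1$, then $\beta_j\ge\kappa_ju_j^2/3$ and $t\psi_j(t)\ge\psi_j(t)^2/\kappa_j$. So (12) gives $|\psi_j(t)u_j|\le\frac78(\beta_j+t\psi_j(t))$. If $|u_j|>\varepsilon_1$, convexity gives $|\psi_j(t)u_j|\le\beta_j/2$. Since $|Y|\lesssim c$, it follows that at every state
$$g+T\ge\alpha\big(c|u|^2+|Y|^2/c\big).\tag{13}$$

*Step 2: completing the square.* If $|Y|\le c^{0.8}$, then $\psi_j(Y_j/c)=\kappa_jY_j/c$. By (5), (7) and (12),
$$\begin{aligned}g+\mathcal LH+T&=L+B+\sum_j\Big[\frac{\kappa_jY_j^2}c-Y_j(\kappa_ju_j+v_{a_j})\Big]\\&\ge L+\frac18\Big(B+\sum_j\frac{\kappa_jY_j^2}c\Big)-C_1|Y|\eta .\end{aligned}\tag{14}$$
Let $\omega=\big((1-|Y|^2/c^{1.6})^+\big)^2$. Add $\omega$ times (14) to $1-\omega$ times (13). Apply Lemma 3 with a small fixed $\varepsilon$, and put $f=H-C_1\Psi$. This gives
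$$g+T+\omega\mathcal Lf\ge L-C+\alpha\frac{|Y|^2}c+\alpha(1-\omega)c|u|^2-(1-\omega)L-C\omega|Y||u|^2.\tag{15}$$

The last two terms are of lower order. First,
$$(1-\omega)L\le2L|Y|^2/c^{1.6}=o(1)\,|Y|^2/c .$$
Second, $1-\omega\ge|Y|^2/c^{1.6}$ wherever $\omega>0$. Separating the cases $|Y|\ge c^{0.62}$ and $|Y|<c^{0.62}$ gives
$$\omega|Y||u|^2\le c^{-0.02}(1-\omega)c|u|^2+c^{0.62}|u|^2,$$
and the final term has expectation $o(1)$. Writing $\sigma^2=\mathbb E|Y|^2/c$, we obtain
$$\mathbb Eg+\mathbb E[\omega\mathcal Lf]\ge L-C+\alpha\sigma^2.\tag{16}$$

*Step 3: removing the cutoff.* We have $|f|\lesssim\Lambda$, and the jumps of $f$ are bounded. The jumps of $\omega$ are $O((|Y|+1)/c^{1.6})$, and
$$|\mathcal L\omega|\lesssim c^{-1.6}\big(c|u||Y|+|Y|^2+c\big).$$
Expand $\mathbb E[\mathcal L(\omega f)]=0$ by the product rule and apply Cauchy–Schwarz:
$$|\mathbb E[\omega\mathcal Lf]|\lesssim\frac{\Lambda\,(c^{7/6}\sigma+c\sigma^2+c)+c^{3/2}(\sigma+1)}{c^{1.6}}=o(1)(1+\sigma^2).$$
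Substituting this in (16) gives $\mathbb Eg\ge L-C$. $\square$

**Proposition 2.** $V^{\rm F}-V^{\pi^f}\le L+O(1)$, *and $\pi^f$ spends a fraction $O(c^{-9})$ of the time in recovery mode.*

*Proof.* In normal mode, Lemma 1 gives $B=0$ and $|X|\lesssim c^{0.58}$. Hence
$$\eta=|u|^2+\Delta,\qquad|Y||u|^2+|X|^2/c\lesssim c^{-0.4}g.\tag{17}$$
By (7), $|v_{a_j}|\lesssim|u|+\Delta$. The same bound holds for $|\theta_j|$ when $x\ge a_j$: if $z_j\ge y_j/2$ this follows from the definition of $\Delta$, and otherwise $|u|$ is bounded away from zero. Together with (5), these bounds give
$$\Gamma(H)\lesssim g+c\Delta^2,\qquad\mathcal LH\le L-g/2+C\big(|Y|^2/c+c\Delta^2\big).\tag{18}$$

*Step 1: the class mix is stable.* Let $\mathsf K=\operatorname{diag}(\kappa_j)$ and $\tilde n=(Y_j/\mu_j)_j$, so that $A\tilde n=-X$. Let $w$ be the $\mathsf K$-orthogonal projection of $\tilde n$ onto $\ker A$. Then $w=\tilde n+O(|X|)$ and $|w|\lesssim|Y|$. For $W=w^\top\mathsf Kw/c$,
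$$\mathcal LW=2w^\top\mathsf Ku-\tfrac2c\,w^\top\mathsf KY+O(1).$$
By (6) and (7), $\mathsf Ku=-A^\top q+O(\eta)$. Since $Aw=0$, the first term is $O(|Y|\eta)$. Also $w^\top\mathsf KY\ge\alpha|Y|^2-C|X|^2$. Therefore
$$\mathcal LW\le C_2|Y|\eta-\alpha|Y|^2/c+C|X|^2/c+C .$$
Apply Lemma 3 with a small fixed $\varepsilon$, and use (17). With $M=|Y|^2/c+\Gamma(\Psi)+c\Delta^2$, we get
$$\mathcal L(W+C_2\Psi)\le C-\alpha M+C_3c^{-0.4}g .$$
Let $\gamma_1=4C_3c^{-0.4}$, and let $\gamma_2$ be a small constant. By (18), for $\gamma\in\{\gamma_1,\gamma_2\}$ the function $U_\gamma=W+C_2\Psi+\gamma H$ satisfies
$$\mathcal LU_\gamma\le C+\gamma L-\alpha(M+\gamma g),\qquad\Gamma(U_\gamma)\lesssim1+M+\gamma g\tag{19}$$
in normal mode.

*Step 2: normal periods are long.* The jumps of $U_\gamma$ are bounded. So for a small constant $\lambda>0$, (19) implies
$$\mathcal Le^{\lambda U_\gamma}\le\lambda e^{\lambda U_\gamma}\big[C+\gamma L-\alpha(M+\gamma g)\big].$$
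The bracket is positive only if $|Y|^2/c+\gamma g\lesssim1+\gamma m$. In that case $U_\gamma\lesssim1+\gamma m$, by Lemma 1(e). The same bound holds at the start of a normal period, where $|Y|\le m$. If $\tau$ is the length of the period, Dynkin's formula gives
$$\mathbb Ee^{\lambda U_\gamma(t\wedge\tau)}\le(1+t)e^{C(1+\gamma m)}.$$

There are two ways for the period to end. If $H(X)=\Lambda$, then $U_{\gamma_2}\ge\gamma_2c^{0.35}-C$. Otherwise $|Y|>c^{0.6}$ and $|X|\lesssim c^{0.58}$, so $U_{\gamma_1}\ge\alpha c^{0.2}-C$. Markov's inequality yields $\Pr(\tau\le t)\le(1+t)e^{-c^{0.1}}$, and hence $\mathbb E\tau\ge c^{10}$.

*Step 3: recovery periods are short.* In recovery mode, $\sum_j(n_j-n_j^\circ)^+$ never increases. While positive, it decreases at rate at least $\min_j\mu_j$. It therefore vanishes within expected time $O(c)$.

From then on $n\le n^\circ$, and no intended admission is blocked because $An^\circ\le c\bar x$. The drift of $|n^\circ-n|^2$ is at most $-\alpha c|n^\circ-n|_1+Cc$, which is below $-c$ while $|Y|>m$. So recovery has expected length $O(c)$ from any state, and it occupies a fraction $O(c^{-9})$ of the time.

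*Step 4: the loss.* The pair (state, mode) is a finite Markov chain. Let $\mathbb E$ be its long-run stationary expectation. All quantities below are $O(c^2)$, so recovery mode contributes $o(1)$ to their expectations.

Averaging (19) with $\gamma=\gamma_1$ gives $\mathbb E[M+c^{-0.4}g]=O(1)$. By (17), it follows that $\mathbb E[|Y|\eta]=O(1)$. Now (5) and (7) give
$$\mathbb Eg=L-\sum_j\mathbb E[Y_jv_{a_j}]+o(1)=L+\sum_j\kappa_j\mathbb E[Y_ju_j]+O(1).$$
Finally, $\mathbb E[\mathcal LY_j^2]=0$ implies $\mathbb E[Y_ju_j]=\mathbb E[Y_j^2]/c+O(1)=O(1)$. $\square$

### 4.4 Proof of Theorem 4

By Theorem 3 and Lemma 1(a), it suffices to show that $L\ge\alpha m$. Take $H_1(x)=ke^{-x_1/m}$ for a small constant $k>0$. Then
$$\mathcal GH_1\ge kc\,e^{-x_1/m}\big(y_1/m^2-C|u|/m\big).$$
Completing the square in $|u|$ and using $c/m^2=m$,
$$g+\mathcal GH_1\ge p_1x_1+(ky_1-Ck^2)\,m\,e^{-x_1/m}\ge\alpha m .$$
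Thus $(\alpha m,H_1)$ is feasible. $\square$

## 5 Extension to Slack Resources and Priced-Out Classes

We now allow two further cases in (1). A resource may be *slack*, meaning that its constraint is strict at $y$. A class may be *priced out*, meaning that $y_j=0$ and $r_j'(0)<a_j\cdot p/\mu_j$. The other resources, called *tight*, and the other classes, called *active*, satisfy A1–A3. Here bundles and $X$ are restricted to the tight resources, so some bundles may be zero. Priced-out classes need only have concave Lipschitz revenue with $r_j(0)=0$.

Define $(L,H)$ from the tight resources and active classes. Let $\pi^f$ reject all priced-out classes, and let it respect every capacity in recovery mode.

**Theorem 5.** *The conclusions of Theorem 3 hold in this setting, with $d$ equal to the number of tight resources.*

*Proof.* In normal mode, each slack resource has at least $\alpha c$ free units. The state $n^\circ$ respects all capacities. Hence the proof of Proposition 2 is unchanged.

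For Proposition 1, slack resources only restrict the allowed actions, so it remains to handle priced-out classes. Define $g,u,B,T$ and the jumps in $\Delta$ from active classes only. Let $Y$ and $\mathcal E$ include all classes, and put
$$G=\sum_{j\text{ priced out}}(cz_j+Y_j).$$
For these classes, $Y_j=\mu_jn_j\ge0$ and $\mathbb EY_j=\mathbb E[cz_j]$. The strict inequality in their definition turns (2) into
$$V^{\rm F}-V^*\ge\mathbb E[g+\alpha_0G]$$
for a constant $\alpha_0>0$. We may assume that the right side is at most $L$.

Fix a small $\varepsilon_2>0$. The proof of Lemma 1(d) remains valid with $\varepsilon_2h(\xi_i^+)$ in place of $h(\xi_i^+)$, because it only compares powers of $c$. It gives $H(x+e_i)-H(x)\le2\varepsilon_2$. Lemma 2 gives $|v_{a_j}|\lesssim\sqrt\eta$. So the additional terms in $\mathcal LH$ satisfy
$$\sum_{j\text{ priced out}}\big(cz_j\theta_j-Y_jv_{a_j}\big)\ge-C\varepsilon_2G-C|Y|\eta/\varepsilon_2 .$$
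Since $|\Psi|\le\varepsilon$, the right side of (8) gains at most $2\varepsilon G$.

Choose $\varepsilon_2$ and then $\varepsilon$ small enough that these multiples of $G$ total at most $\alpha_0G/2$. The remaining $\alpha_0G/2$ dominates a constant multiple of $\sum_{j\text{ priced out}}Y_j^2/c$. Thus (15) holds with $g+\alpha_0G$ in place of $g$. Step 3 is unchanged, because $\mathbb Ez_j^2\lesssim\mathbb EG/c\lesssim c^{-2/3}$ for priced-out classes. $\square$

## 6 Conclusion

We have shown that a large nondegenerate loss network can be priced with bounded regret by solving a problem with one dimension per tight resource. The fluid bound exceeds the optimal revenue by order $c^{1/3}$, so the proof works with the optimal policy directly.

The result has limits. Our constants depend on the network data, including the number of classes, and the computation is still exponential in the number of tight resources. We have not treated non-exponential holding times, substitution between classes, or binding constraints with zero multipliers. It would also be interesting to know whether the local-traffic assumption and the recovery mode can be removed.
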